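# Quasi-Elastic Parton Scattering and the Minijet Veto at Very High Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading logarithmic probability of finding no minijet between two tagging jets is studied without expanding in the ratio of the veto scale to the jet momentum. For a suitable smooth veto, the BFKL equation is solved exactly. For a sharp veto, the Sudakov form factor is shown to fail beyond a calculable rapidity, and the probability to fall asymptotically only as the inverse of the rapidity interval.

---

Two jets tagged far apart in rapidity give access to the semihard regime of QCD, in which the parton center-of-mass energy greatly exceeds the jet transverse momenta. The interval $y$ between the jets is populated by minijets, whose production is summed by the BFKL equation [1]. If both jets have transverse momentum above $m$, the Born cross section is multiplied by the Mueller–Navelet factor [2]

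$$F_{tot}=\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,\frac{e^{z\chi(\nu)}}{\nu^2+1/4}\;\sim\;\frac{2e^{Az}}{\sqrt{\pi Bz}},\qquad z=\bar\alpha y,\quad \bar\alpha=\frac{\alpha_sC_A}{\pi}.\tag{1}$$

Here $\chi(\nu)=\chi(0,\nu)=A-B\nu^2+\cdots$, with

$$\chi(n,\nu)=2\psi(1)-2\,{\rm Re}\,\psi\Big(\frac{|n|+1}{2}+i\nu\Big),\qquad A=4\ln2,\quad B=14\zeta(3).\tag{2}$$

Del Duca and Tang [3] computed the fraction $R(\mu)$ of these events that are quasi elastic, meaning that no gluon between the jets has transverse momentum above $\mu$. Their result is

$$R(\mu)=\frac{F_{octet}}{F_{tot}}+c_f\,\bar\alpha^2\,\frac{F_{singlet}}{F_{tot}},\tag{3}$$

where $c_f$ contains color factors and ratios of parton distributions. The second term comes from the Mueller–Tang pomeron amplitude [4]. The first is the whole of $R(\mu)$ at leading logarithmic order, that is, as $\alpha_s\to0$ at fixed $z$. For $m\gg\mu$ they described it by the form factor of one reggeized gluon,

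$$F_{octet}\simeq(\mu/m)^{2z},\tag{4}$$

and concluded that it vanishes exponentially at large rapidity.

The singlet term has since been extended to all conformal spins [5] and to next-to-leading order [6], and the two-reggeon amplitude has been computed to thirteen loops [7]. The octet term has been refined by resumming logarithms of $m/\mu$ [8,9], and matched to the singlet amplitude [10]. These resummations take $\mu\ll m$ and drop powers of $\mu/m$, as do the all-order BFKL jet rates of ref. [11]. At finite $m/\mu$ the vetoed ladder can be generated by Monte Carlo methods [12], but we know of no analytic solution.

The expansion in $\mu/m$ misses a physical effect. A long ladder can emit many gluons below $\mu$, and their combined recoil can carry the exchanged momentum from $m$ down to $\mu$. Once it is well below $\mu$, the veto hardly acts and the ladder grows like the pomeron.

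In this paper we compute $F_{octet}$ with this effect included, at leading logarithmic order and fixed coupling. We first find a smooth veto for which the BFKL equation can be solved exactly, for all $y$, all $m/\mu$ and all azimuthal harmonics. The solution is eq. (16).

We then turn to the sharp veto of ref. [3]. With $M=m/\mu$, we prove that for every fixed $M$

$$\frac{F_{octet}}{F_{tot}}\sim\frac{H(M)^2}{56\,\zeta(3)\,z}\quad(z\to\infty),\qquad H(M)>0.\tag{5}$$

For $M\to\infty$ we prove that

$$\ln H=-(1+o(1))\,S,\qquad S=M\ln\ln M,\tag{6}$$

and that, for every fixed $\xi>0$,

$$\ln F_{octet}=-2\big[\min(\xi,1)+o(1)\big]\,S\qquad{\rm at}\quad z=\xi z_c,\quad z_c=\frac{S}{\ln M}.\tag{7}$$

Thus the exponent in (4) is correct below $z_c$ and wrong above it.

Several ingredients have precedents. The $n=0$ eigenfunctions of our exact solution are, in impact parameter space, the conical functions that solve the Marchesini–Mueller equation of jet physics [13]. The BFKL equation has also been studied with cutoffs on the exchanged momenta [14] and with a gluon mass [15], and a tunneling transition into the infrared is known for running coupling [16]. In our problem the constraint acts on the emitted gluons alone. The probabilistic tools we use are classical [17].

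## Vetoed Cross Section for Tagging Jets

Let $w(k)$ be the probability that a gluon of transverse momentum $k$ escapes detection. The sharp veto is $w=\Theta(\mu-k)$. Only real emission is affected, so the forward kernel is

$$({\cal K}f)(q)=\int\frac{d^2k}{\pi k^2}\big[w(k)f(q+k)-\Theta(|q|-k)f(q)\big].\tag{8}$$

The parton distributions and the Born factor are the same as in the total cross section, and

$$F_{octet}=\int d^2q\,f\,e^{z{\cal K}}f,\qquad f(q)=\frac{m\,\Theta(|q|-m)}{\sqrt\pi\,q^2}.\tag{9}$$

For $w=1$ this is $F_{tot}$. For a decaying $w$ we define the veto scale by $\int_{k>\epsilon}d^2k\,w/(\pi k^2)=\ln(\mu^2/\epsilon^2)+o(1)$ as $\epsilon\to0$. Then

$${\cal K}f=-\ln\frac{q^2}{\mu^2}\,f+\int\frac{d^2k}{\pi k^2}\,w(k)\big[f(q+k)-f(q)\big].\tag{10}$$

The operator $e^{z\cal K}$ is the usual sum over ladders [12]. Each gluon above an auxiliary cutoff $\epsilon\to0$ carries $w\,d^2k/(\pi k^2)$, and each exchanged gluon spanning an interval $\Delta z$ carries $(\epsilon^2/q^2)^{\Delta z}$. We will group these positive factors in two ways. Both are identities for ladders confined to an annulus in $q$, and the annulus is removed by monotone convergence.

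First, let $Y_t$ be the sum of independent Poisson jumps with intensity $w\,d^2k/(\pi k^2)$. Then (10) gives

$$e^{z{\cal K}}f(q)={\bf E}\Big[f(q+Y_z)\exp\Big(-\int_0^z dt\,\ln\frac{(q+Y_t)^2}{\mu^2}\Big)\Big].\tag{11}$$

Second, we multiply each ladder by the ratio of its initial to its final $|q|$, and share this ratio among the rungs. A rung from $q$ to $q'$ then has the rate

$$\Pi(q,dq')=\frac{|q|\,d^2q'}{\pi|q'|\,|q-q'|^2}.$$

In the variables $u=\ln q^2$ and the azimuth $\phi$, this rate is symmetric and translation invariant. It defines a random walk $q_t$. Each jump is detected with probability $1-w$, and we call $\tau$ the time of the first detection.

Since $1/|q|$ is an eigenfunction of the unvetoed kernel with eigenvalue $A$, the virtual factors equal $e^{Az}$ times the probabilities of not jumping. Hence

$$|q|\,e^{z{\cal K}}f=e^{Az}P_z(|q|f),\qquad P_zv(q)={\bf E}_q\big[v(q_z);\ \tau>z\big].\tag{12}$$

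The operators $P_z$ are symmetric, preserve positivity, and are contractions on $L^1$, $L^2$ and $L^\infty$ of $du\,d\phi$. Their generator is ${\cal G}={\cal L}-{\cal V}$, where

$${\cal L}v=\int\Pi(q,dq')\,[v(q')-v(q)],\qquad{\cal V}v=\int\Pi(q,dq')\,[1-w(|q-q'|)]\,v(q').$$

The detection rate is $\kappa={\cal V}1$. The coordinate $u_t$ alone has jumps $\Delta u$ with density $1/|2\sinh(\Delta u/2)|$. For $|{\rm Re}\,\beta|<1/2$,

$${\bf E}\,e^{\beta(u_t-u_0)}=e^{t\Lambda(\beta)},\qquad\Lambda(\beta)=\chi(i\beta)-A=B\beta^2+O(\beta^4),$$

where $\chi(i\beta)=2\psi(1)-\psi(\tfrac12+\beta)-\psi(\tfrac12-\beta)$.

Writing $\langle\ ,\ \rangle$ for the integral of a product over $u$, we have

$$F_{octet}=e^{Az}p(z),\qquad p(z)=\langle\Phi,P_z\Phi\rangle,\qquad\Phi=\frac{m}{|q|}\Theta(|q|-m).\tag{13}$$

Note that $\Phi\le1$ and $\int\Phi\,du=2$. By the spectral theorem, $p$ is nonincreasing.

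## Exact Solution for a Smooth Veto

We choose

$$w(k)=xK_1(x),\qquad x=k/\lambda.$$

Since $(xK_1)'=-xK_0$, this function decreases from 1 to 0. It describes a detector whose threshold is smeared with the distribution $xK_0(x)\,dx$. From $\int_\epsilon^\infty K_1\,dx=K_0(\epsilon)$ we find $\mu=2e^{-\gamma_E}\lambda$. For the moment we set $\lambda=1$.

Let $b$ be conjugate to $q$. The integral operator in (10) is multiplication by

$$-2\int_0^\infty dk\,K_1(k)\,[1-J_0(kb)]=-\ln(1+b^2).$$

To see this, differentiate in $b$ and use $\int_0^\infty kK_1(k)J_1(kb)\,dk=b/(1+b^2)$. Therefore

$${\cal K}=\ln4-2\gamma_E-\ln q^2-\ln(1+b^2).\tag{14}$$

We now show that its eigenfunctions are

$$E_{n\nu}(q)=\frac{K_{2i\nu}(|q|)}{|q|}\,e^{in\phi},\qquad\nu>0.$$

Up to an angular factor independent of $s$, the Fourier transform of $|q|^{2s}E_{n\nu}$ is, for $|s|<1/2$ (ref. [18], 6.576.3),

$$h_s(b)=\int_0^\infty dq\,q^{2s}K_{2i\nu}(q)J_{|n|}(qb)=\frac{2^{2s-1}b^{|n|}}{|n|!}\,\Gamma(a+s)\Gamma(\bar a+s)\,{}_2F_1(a+s,\bar a+s;|n|+1;-b^2),$$

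where $a=(|n|+1)/2+i\nu$. Because $a+\bar a=|n|+1$, Euler's transformation reads

$${}_2F_1(a+s,\bar a+s;|n|+1;-b^2)=(1+b^2)^{-2s}\,{}_2F_1(a-s,\bar a-s;|n|+1;-b^2).$$

Thus the combination

$$\frac{(1+b^2)^s\,h_s(b)}{4^s\,\Gamma(a+s)\Gamma(\bar a+s)}$$

is even in $s$, and its derivative vanishes at $s=0$. Since $\partial_sh_s|_{s=0}$ is the transform of $\ln q^2\,E_{n\nu}$, we obtain

$$\big[\ln q^2+\ln(1+b^2)\big]E_{n\nu}=\big[\ln4+\psi(a)+\psi(\bar a)\big]E_{n\nu}.$$

The Fourier transforms are legitimate, since $E_{n\nu}$ and $\ln q^2E_{n\nu}$ are integrable and $\|E_{n\nu}(\cdot+k)-E_{n\nu}\|_1=O(k\ln(1/k))$ at small $k$. With (14), this gives

$${\cal K}E_{n\nu}=\chi(n,\nu)\,E_{n\nu}.$$

It remains to show that these functions diagonalize the ladder sum. The function $v=|q|E_{n\nu}$ is bounded, has bounded derivatives in $u$ and $\phi$, and satisfies ${\cal G}v=(\chi-A)v$. Hence $e^{-(\chi-A)t}v(q_t)1_{\tau>t}$ is a bounded martingale on $[0,z]$, and $P_zv=e^{z(\chi-A)}v$.

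By the symmetry of $P_z$, the projection of any integrable function on $v$ is multiplied by this same factor. The projection is the Kontorovich–Lebedev transform. Its Plancherel theorem [19] states that $g\mapsto\int du\,g(u)K_{2i\nu}(e^{u/2})$ is an isometry of $L^2(du)$ onto $L^2$ of $\nu>0$ with the measure $4\pi^{-2}\nu\sinh(2\pi\nu)\,d\nu$.

Restoring $\lambda$, the kernel of $e^{z\cal K}$ therefore has the spectral decomposition

$$G(q,q',z)=\frac{4}{\pi^3|q||q'|}\sum_n e^{in(\phi-\phi')}\int_0^\infty d\nu\,\nu\sinh(2\pi\nu)\,K_{2i\nu}\Big(\frac{|q|}{\lambda}\Big)K_{2i\nu}\Big(\frac{|q'|}{\lambda}\Big)e^{z\chi(n,\nu)}.\tag{15}$$

The veto leaves the BFKL eigenvalue unchanged. By Bessel's equation, its whole effect is to replace the operator $\nu^2=-\partial_u^2$ by the Liouville Hamiltonian $-\partial_u^2+q^2/4\lambda^2$.

Integrating over the tagging jets, we obtain

$$\boxed{\;F_{octet}=\frac{4}{\pi^2}\int_0^\infty d\nu\,\nu\sinh(2\pi\nu)\,I(\nu)^2\,e^{z\chi(\nu)},\qquad I(\nu)=\frac{2m}{\lambda}\int_{m/\lambda}^\infty\frac{dx}{x^2}K_{2i\nu}(x).\;}\tag{16}$$

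The same integral with $\chi(n,\nu)$ gives $F_{octet}\langle\cos n\Delta\phi\rangle$ for the vetoed events, where $\Delta\phi$ is the deviation from the back-to-back configuration.

As a check, let $\lambda\to\infty$. Then $\nu\sinh(2\pi\nu)I^2$ approaches $\frac\pi2(\nu^2+\frac14)^{-1}$ times the square of a rapidly oscillating sine, and we recover (1).

At large $z$ the integral (16) is dominated by $\nu\simeq0$. Laplace's method gives

$$F_{octet}\sim\frac{2I(0)^2\,e^{Az}}{\sqrt\pi\,(Bz)^{3/2}},\qquad\frac{F_{octet}}{F_{tot}}\sim\frac{I(0)^2}{Bz}.\tag{17}$$

This has the form (5), with $H=2I(0)$. For $m\gg\lambda$ we have $I(0)^2\sim2\pi(\lambda/m)^3e^{-2m/\lambda}$, which is invisible at every order in $\mu/m$.

## The Sharp Veto at Large Rapidity

We now take $w=\Theta(1-k)$, in units in which $\mu=1$ and $m=M$. In this section $M$ is fixed, and the constants $C$ may depend on it.

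We begin with the detection rate, which is locally bounded. A detected jump from $|q|<1/2$ must land in $|q'|>1/2$, so $\kappa=O(e^{u/2})$ as $u\to-\infty$. Applying (10) to $1/|q|$ gives

$$\kappa=A+\ln q^2-\int_{k<1}\frac{d^2k}{\pi k^2}\Big(\frac{|q|}{|q+k|}-1\Big).$$

For $|q|\ge2$ the bracket is at most $k$ in modulus, so the integral is at most $2<A$ in modulus. Thus

$$\ln q^2\le\kappa\le\ln q^2+5\qquad(|q|\ge2).\tag{18}$$

For $\omega\ge0$ define

$$g_\omega=\int_0^\infty dt\,e^{-\omega t}P_t\Phi,\qquad\rho_\omega={\cal V}g_\omega.$$

These increase to $g=g_0$ and $\rho=\rho_0$ as $\omega\downarrow0$. Every jump to $|q'|>|q|+1$ is detected, so $\kappa$ is bounded below on the support of $\Phi$, and $\Phi\le C\kappa$. The integral $\int_0^\infty P_t\kappa\,dt$ is the probability of eventual detection, and is at most 1. Therefore

$$g\le C,\qquad\rho\le C\kappa.\tag{19}$$

Start the walk with density $\Phi$. By symmetry, $P_t\Phi$ is the density of undetected walks, and ${\cal V}P_t\Phi$ is the density of landing points of first detected jumps. Stopping the martingale $e^{\beta u_t-t\Lambda(\beta)}$ at $\tau$ gives

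$$\frac{d}{dt}\langle e^{\beta u},P_t\Phi\rangle=\Lambda(\beta)\langle e^{\beta u},P_t\Phi\rangle-\langle e^{\beta u},{\cal V}P_t\Phi\rangle.\tag{20}$$

We first use this to control large $u$. For $u\ge0$ all jumps with $\Delta u>\ln4$ are detected, and their total rate is $\ln3$. Fix $0<\beta_0<1/2$ with $\Lambda(\beta_0)<\ln3$. Put $g^T=\int_0^TP_t\Phi\,dt$ and $X=\int_{u>0}e^{\beta_0u}g^T du$, which is finite. Integrating (20) and using (19), we get

$$X\ln3\le\langle e^{\beta_0u},{\cal V}g^T\rangle\le\langle e^{\beta_0u},\Phi\rangle+\Lambda(\beta_0)\,(X+C/\beta_0).$$

Hence $X$ is bounded uniformly in $T$, and both $e^{\beta_0u}g$ and $e^{\beta_0u}\rho$ are integrable.

Let a tilde denote the transform $\tilde g(\beta)=\int du\,e^{\beta u}g$. By these bounds, $\tilde\rho$ and $\tilde\Phi$ are analytic for $-1/2<{\rm Re}\,\beta<\beta_0$. The Laplace transform of (20) is

$$[\omega-\Lambda(\beta)]\,\tilde g_\omega(\beta)=\tilde\Phi(\beta)-\tilde\rho_\omega(\beta).\tag{21}$$

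It holds for $0<{\rm Re}\,\beta<\beta_0$ and $\omega\ge0$, and also for $\beta=0$ and $\omega>0$.

We evaluate (21) at $\beta=0$ and at the root $\beta_\omega\sim\sqrt{\omega/B}$ of $\Lambda(\beta)=\omega$, and subtract. Dominated convergence gives, as $\omega\to0$,

$$\omega\int g_\omega\,du=\int du\,(e^{\beta_\omega u}-1)(\rho_\omega-\Phi)=\sqrt{\frac\omega B}\,\big(H+o(1)\big),\qquad H\equiv\int du\,u\,(\rho-\Phi).\tag{22}$$

In particular, (21) at $\beta=0$ implies $\int\rho\,du=\int\Phi\,du$, so every walk is eventually detected.

Next we show that $H>0$. Let $s(u)=\max(u_1-u,0)$, with $u_1=\ln(1/4)$.

- For $u<u_1$, detected jumps land where $s=0$. Hence ${\cal G}s={\cal L}s$, which is nonnegative because $s$ is convex and the jumps are symmetric.
- For $u\ge u_1$ we have $s(u)=0$, so again ${\cal G}s\ge0$.

Thus $\langle s,P_t\Phi\rangle$ is nondecreasing. It is positive for $t>0$, since finitely many undetected jumps lead from $|q|>M$ to $|q|<1/2$.

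Differentiating (20) at $\beta=0$ and integrating over time shows that $\langle-u,P_t\Phi\rangle\to H$. The difference $s+u$ is bounded in modulus by $|u_1|+\max(u,0)$. Now $\langle1,P_t\Phi\rangle\to0$, and $\langle\max(u,0),P_t\Phi\rangle$ is integrable in $t$. The difference therefore contributes nothing along a sequence of times, and

$$H=\lim_{t\to\infty}\langle s,P_t\Phi\rangle=\sup_t\,\langle s,P_t\Phi\rangle>0.\tag{23}$$

At $\omega=0$, eq. (21) gives $\tilde g=(\tilde\rho-\tilde\Phi)/\Lambda$. Near $\beta=0$ this is $H/(B\beta)$ plus an analytic function, and the pole is the transform of $(H/B)\Theta(-u)$.

Consider vertical lines with small ${\rm Re}\,\beta>0$. Outside a neighborhood of the origin, $|\Lambda|$ is uniformly bounded below on them. By (18), (19) and the integrability of $e^{\beta_0u}\rho$, the numerator $\tilde\rho-\tilde\Phi$ is square integrable on them, uniformly in ${\rm Re}\,\beta$. Plancherel's theorem and Fatou's lemma then give

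$$g=\frac HB\,\Theta(-u)+g_{rem},\qquad g_{rem}\in L^2(du).\tag{24}$$

Finally, let $T(t)=\int_t^\infty p(t')\,dt'$. The semigroup property and (24) give

$$\int_0^\infty dt\,e^{-\omega t}T(t)=\langle g,g_\omega\rangle=\frac HB\int g_\omega\,du-\frac HB\int_{u>0}g_\omega\,du+\langle g_{rem},g_\omega\rangle.$$

The second term is bounded. The third is at most $\|g_{rem}\|_2\,(C\int g_\omega\,du)^{1/2}=O(\omega^{-1/4})$. By (22), the whole expression behaves as $H^2B^{-3/2}\omega^{-1/2}$.

We now apply Karamata's Tauberian theorem and the monotone density theorem [20]. They state that if $p$ is nonincreasing and the Laplace transform of $T$ behaves as $c\,\omega^{-1/2}$, then $T\sim c/\sqrt{\pi t}$ and $p\sim c/(2\sqrt\pi\,t^{3/2})$. Therefore

$$F_{octet}\sim\frac{H^2\,e^{Az}}{2\sqrt\pi\,(Bz)^{3/2}}.\tag{25}$$

Dividing by (1) proves (5).

## The Range of the Sudakov Form Factor

We now let $M$ become large, keeping the sharp veto and $\mu=1$. The ladders divide into those that enter a disk $|q|\le r$, with $r<M$, and those that do not.

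For the upper bounds, take $r$ large and define $\theta>0$, $\eta$ and two barrier functions by

$$4e^\theta=2\ln(r-1),\qquad\eta=e^{-\theta(M-r)},\qquad v_\pm(q)=\exp\big[\pm\theta\max(|q|-r,0)\big].$$

If $|q|<r-1$, undetected jumps leave $v_\pm$ unchanged, so ${\cal G}v_\pm=-\kappa\le0$.

If $|q|\ge r-1$, an undetected jump has $|q|/|q+k|\le2$, and

$$v_\pm(q+k)-v_\pm(q)\le(e^{\theta k}-1)\,v_\pm(q)\le k\,e^\theta v_\pm(q).$$

Integrating over $k<1$ and using (18), we find

$${\cal G}v_\pm\le(4e^\theta-\ln q^2)\,v_\pm\le0.\tag{26}$$

Thus $v_\pm(q_t)1_{\tau>t}$ are nonnegative supermartingales, and we have three estimates.

- A walk starting at $|q|\ge M$ reaches the disk undetected with probability at most $v_-(q)\le\eta$.
- Since $\Phi\le\eta v_+$, we have $P_t\Phi\le\eta$ inside the disk, for all $t$.
- A walk that stays outside the disk is detected at a rate of at least $\ln r^2$.

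The strong Markov property at the first entrance into the disk then gives

$$F_{octet}\le2e^{Az}\big(r^{-2z}+\eta^2\big),\tag{27}$$

where the second term bounds the ladders that enter.

As a first application, fix $z$ and take $r=M/2$. The entering ladders are smaller than any power of $1/M$. For the others we rescale $q$ by $M$ in (11). The recoil $Y_t/M$ tends to zero, and $M^{2z}$ times the exponential weight is bounded by $2^{2z}$. Dominated convergence, together with the continuity of translations in $L^2$, gives

$$\lim_{M\to\infty}M^{2z}F_{octet}=\int_1^\infty\frac{dx}{x^{2+z}}=\frac1{1+z}.\tag{28}$$

This is (4), with the form factor averaged over the jet spectrum instead of evaluated at threshold.

Now take $r=M/\ln M$, so that $\ln\eta=-(1+o(1))S$. Then (27) is the upper bound in (7).

For $|q|\ge M$, eq. (26) also gives $-{\cal G}v_+\ge v_+$. Hence $\Phi\le-\eta\,{\cal G}v_+$ everywhere, and integrating over time gives $g\le\eta v_+$. So $g\le\eta$ in the disk, and (24) implies $H\le B\eta$. This is the upper bound in (6).

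For the lower bounds we use (11), in which $Y_t$ is a martingale with ${\bf E}\,Y_t^2=t$. Keep first the ladders that start in $2M<|q|<3M$ and have $|Y_t|\le M/2$ throughout. By Kolmogorov's inequality, the last condition has probability at least $1-4z/M^2$. For $z\le M$ we obtain

$$F_{octet}\ge c\,(4M)^{-2z},\tag{29}$$

with $c>0$ independent of $M$ and $z$.

Next we construct ladders that join the unit disk to $|q|>M$ in the time $t_1=M/\ln M$. Fix a small $\delta>0$, and single out the jumps with $1-\delta<k<1$ and $|\arg k|<\delta$. They occur at a constant rate $c_\delta$, and each advances the first component of $q$ by at least $1-2\delta$. We require exactly

$$N=\lceil(1+2\delta)M/(1-2\delta)\rceil$$

of them. By Stirling's formula, the probability of this is

$$e^{-c_\delta t_1}\frac{(c_\delta t_1)^N}{N!}=\exp\big[-N\ln\ln M-O(M)\big].$$

The other jumps are independent of these. Their sum has drift $O(t_1)$ and variance at most $t_1$, so it stays below $\delta M$ in modulus with probability tending to one.

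On the combined event, a path starting in $|q|<1$ stays within $|q|\le2M$ and ends in $|q|>M$. Its weight in (11) is at least $(2M)^{-2t_1}=e^{-O(M)}$, and $f$ at its end point is at least $1/(4\sqrt\pi M)$. Since $\delta$ is arbitrary,

$$e^{t_1{\cal K}}f(q)\ge\eta'\equiv e^{-(1+o(1))S}\qquad{\rm for\ all}\ |q|<1.\tag{30}$$

Inserting this in (23) at $t=t_1$, by means of (12), gives the lower bound in (6).

Let $1_D$ be the indicator of the unit disk. The integral $\int d^2q\,1_D\,e^{t\cal K}1_D$ is the Laplace transform of a nonzero positive measure that does not depend on $M$. It is therefore at least $c\,e^{-Ct}$, with absolute constants. We apply (30) at both ends of the ladder, using symmetry and positivity, and find

$$F_{octet}\ge c\,\eta'^{\,2}e^{-Cz}\qquad(z\ge2t_1).\tag{31}$$

At $z=\xi z_c$ we have $z\ln M=\xi S$, $z=o(M)$ and $z\gg t_1$. Equations (29) and (31) then give the lower bound in (7), which completes its proof.

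Since $\ln F_{tot}=O(z)=o(S)$, eq. (7) also holds for $F_{octet}/F_{tot}$.

## The Ratio $R(\mu)$

For the smooth veto, the leading logarithmic value of $R(\mu)$ at any rapidity is the quotient of (16) and (1). For either veto, we may insert our asymptotic result in (3), together with the singlet term of ref. [3]:

$$R(\mu)\simeq\frac{H^2}{4Bz}+c_f\,\bar\alpha^2\,\frac{\pi^2e^{Az}}{(\pi Bz/4)^{5/2}}.\tag{32}$$

The first term replaces the exponential $e^{-(A+2\ln M)z}\sqrt{\pi Bz/4}$ of ref. [3]. The veto does not lower the intercept of the ladder. It costs one power of the rapidity and a factor that depends on $m/\mu$.

This changes the weak coupling behavior of (3) at fixed $M>1$. The singlet term reaches unity, and one-pomeron exchange fails, at $z_u\simeq(2/A)\ln(1/\alpha_s)$. With (4), the singlet would overtake the octet at $z\simeq z_uA/(2A+2\ln M)$, which is less than $z_u/2$. With (32), it does so only at $z_u-O(\ln z_u)$. The minimum of (3) is then of order $1/\ln(1/\alpha_s)$, rather than a power of $\alpha_s$.

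In the opposite limit $\mu\to0$ at fixed rapidity, eq. (28) shows that the octet term vanishes. The estimate of hadron-level gaps in ref. [3] is therefore unaffected.

Like the asymptotic form (1), the $1/z$ law involves diffusion to arbitrarily small exchanged momenta, where perturbation theory fails. An infrared cutoff, however, does not restore the Sudakov exponent. Restrict the sharp-veto kernel to $|q|>k_0$, with $k_0<\mu/2$. As a trial function for $|q|f$, take one arch of a sine in $u$ on $k_0<|q|<\mu/2$, an interval of length $L=\ln(\mu^2/4k_0^2)$. No jump within this region is detected, and the mean of $\nu^2$ is $\pi^2/L^2$. The series

$$\chi(\nu)=\sum_{j\ge0}\Big[\frac{2j+1}{(j+1/2)^2+\nu^2}-\frac2{j+1}\Big]$$

shows that $\chi$ is convex in $\nu^2$. By Jensen's inequality, the top of the spectrum is at least $\chi(\pi/L)$. This is independent of $m$, and exceeds the Sudakov exponent $-2\ln M$ once $M$ is large enough.

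Our results concern a veto on individual minijets. If the summed scalar transverse momentum in the gap is required to be below $\mu<m$, the recoil cannot accumulate in this way. We have not computed the other corrections of order $\alpha_s^2$ to (3), or the effect of a running coupling. For the sharp veto, $H$ is fixed by the monotone limit (23) but is not known in closed form. Equations (6) and (7) contain $\ln\ln M$, so they should not be used as numerical estimates at collider values of $m/\mu$. For such estimates the appropriate starting point is (16), which holds at every rapidity and every veto scale.
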